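\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cone{{\mathcal C}}
\def\W{{\mathrm W}}

\begin{document}

\subjclass[2020]{Primary 35B45; Secondary 35L05, 39B22}
\keywords{Strichartz estimates; wave equation; sharp constants; maximisers}

\title[A short proof of a sharp estimate for the wave equation]{A short proof of the sharp multilinear Strichartz estimate for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp $k$-linear estimate
of Bez and Rogers for the wave equation, together with the description
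of its maximisers. The constant is found by comparing two Laplace
transforms, and the maximisers by testing a single first-order identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. A solution of $\partial_{tt}u=\Delta u$ on $\R^{d+1}$ splits
as $u=u_++u_-$, with $u_\pm=e^{\pm it\sqrt{-\Delta}}f_\pm$ and
$$
e^{it\sqrt{-\Delta}}f(x)=\frac1{(2\pi)^d}\int_{\R^d}\widehat f(\xi)\,e^{i(x\cdot\xi+t|\xi|)}\,d\xi,
\qquad \widehat f(\xi)=\int_{\R^d}f(x)\,e^{-ix\cdot\xi}\,dx.
$$
The best constant in Strichartz's estimate \cite{st} for this propagator
was found by Foschi \cite{Foschi} when $d=2,3$. Bez and Rogers \cite{BR}
placed his results in a family of weighted multilinear inequalities, the
bilinear member of which reads as follows. By a \emph{maximiser} we mean
data for which the two sides are finite, nonzero and equal.

\begin{theorem}[\cite{BR}]\label{t:bilinear}
For $d\ge2$ and $\W(d,2)=2^{-\frac{d-1}2}(2\pi)^{1-3d}|\mathbb S^{d-1}|$,
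\begin{multline*}
\big\|e^{it\sqrt{-\Delta}}f_1\,e^{it\sqrt{-\Delta}}f_2\big\|_{L^2(\R^{d+1})}^2\\
\le \W(d,2)\int_{\R^{2d}}|\widehat f_1(\xi)|^2|\widehat f_2(\zeta)|^2
\big(|\xi||\zeta|\big)^{\frac{d-1}2}
\Big(1-\frac{\xi\cdot\zeta}{|\xi||\zeta|}\Big)^{\frac{d-3}2}d\xi\,d\zeta.
\end{multline*}
If $d\ge3$ the constant is optimal, and the maximisers are given by
\begin{equation}\label{e:exp}
|\xi|\widehat f_j(\xi)=\exp(a|\xi|+b\cdot\xi+c_j),\qquad
a,c_j\in\C,\quad b\in\C^d,\quad |\Re b|<-\Re a.
\end{equation}
\end{theorem}

Their principal application was to solutions of finite energy in five
dimensions.

\begin{corollary}[\cite{BR}]\label{c:energy}
A solution on $\R^{5+1}$ with energy
$E=\|\nabla u(0)\|_2^2+\|\partial_tu(0)\|_2^2$ satisfies
$$
\|u\|_{L^4(\R^{5+1})}\le (8\pi)^{-1/2}E^{1/2}.
$$
The maximisers are obtained from the solution with data
$(0,(1+|\cdot|^2)^{-3})$ by space-time translations, the scalings
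$u\mapsto\lambda_1u(\lambda_2\,\cdot)$ with $\lambda_1,\lambda_2>0$, and
the phase changes $u\mapsto e^{i\theta_+}u_++e^{i\theta_-}u_-$.
\end{corollary}

The purpose of this note is to simplify the proof of
Theorem~\ref{t:bilinear} and of its $k$-linear form. In \cite{BR} the
inequality comes from the Cauchy--Schwarz inequality for delta measures,
with a constant computed by Lorentz invariance and induction on $k$. The
harder part is to identify the maximisers, which amounts to solving
\begin{equation}\label{e:functional}
g(\xi)g(\zeta)=G(|\xi|+|\zeta|,\xi+\zeta)\qquad\text{almost everywhere}
\end{equation}
for complex-valued $g$. This is done by proving that $g$ is continuous,
then that it does not vanish, then that $G$ satisfies Cauchy's equation
on the solid cone, and finally by solving that equation. The argument
calls on Lemmas 7.1, 7.18, 7.20 and Proposition 7.5 of \cite{Foschi}.
Charalambides \cite{ch} later treated a large class of hypersurfaces,
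including the cone, by a geometric argument which assumes that $g\neq0$
almost everywhere. For further developments see \cite{BJO} and the
surveys \cite{FO,NOT}.

Our main simplification is to dispense with all four of these steps. We
differentiate \eqref{e:functional}, in the sense of distributions, in
directions along which the right-hand side is constant. Testing the
result in $\zeta$ gives the linear equation $\nabla g=(a\,\xi/|\xi|+b)g$
at once. We also shorten the computation of the constant, obtaining it
for every $k$ from one Gaussian integral. Apart from elementary measure
theory and Hilbert space geometry, we use Plancherel's theorem,
uniqueness for the Laplace transform, and the fact that a distribution
with zero gradient on a connected open set is constant.

The ingredients have precedents. Our proof of the inequality is Foschi's
Cauchy--Schwarz argument written as an orthogonal projection, a point of
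view due to Hundertmark and Zharnitsky \cite{HZ} and developed by Carneiro
\cite{Carneiro} for the Schr\"odinger equation. The Laplace transforms in
Lemma~\ref{l:push} go back to M.~Riesz \cite{riesz}. Closest to
Section~\ref{s:max} is work in kinetic theory. Spohn \cite{spohn} solved
the additive analogue of \eqref{e:functional} using the same vector
fields, the same approximation by smooth functions, and similar linear
algebra. Desvillettes \cite{de} solved for $\nabla g/g$, for a positive
density $g$, by integrating a related expression against moments of $g$;
see Breden and Desvillettes \cite{BD} for general dispersion laws. What
we add is a choice of test functions adapted to $g$ which lets the method
act on the product $g\otimes g$ itself. No logarithm is taken, so $g$
may be rough, complex, and zero on a set of positive measure.

Section~\ref{s:main} contains the multilinear statement and, for
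completeness, the deduction of Corollary~\ref{c:energy}. The theorem is
proved in Sections~\ref{s:ineq} and~\ref{s:max}.

\section{Main results}\label{s:main}

For $d,k\ge2$ and $\eta=(\eta_1,\dots,\eta_k)\in(\R^d)^k$, put
$$
s=\frac{d-1}2,\qquad \alpha=(k-1)s-1,\qquad
K(\eta)^2=\sum_{1\le i<j\le k}\big(|\eta_i||\eta_j|-\eta_i\cdot\eta_j\big).
$$
Note that $\alpha\ge0$ unless $(d,k)=(2,2)$, in which case $\alpha=-1/2$.
We take $\widehat f_j\in L^1+L^2$, so that $e^{it\sqrt{-\Delta}}f_j$ is a
function. The remark closing Section~\ref{s:ineq} shows that this is no
restriction.

\begin{theorem}[\cite{BR}]\label{t:main}
For all $d,k\ge2$,
\begin{equation}\label{e:main}
\Big\|\prod_{j=1}^ke^{it\sqrt{-\Delta}}f_j\Big\|_{L^2(\R^{d+1})}^2
\le \W(d,k)\int_{\R^{kd}}\prod_{j=1}^k|\widehat f_j(\eta_j)|^2|\eta_j|\;K(\eta)^{2\alpha}\,d\eta,
\end{equation}
where
$$
\W(d,k)=(2\pi)^{d+1-2kd}\,\kappa,\qquad
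\kappa=\frac{(2\pi)^{(k-1)s}\,\Gamma(s)^k}{\Gamma((k-1)s)\,\Gamma(ks)}.
$$
If $(d,k)\ne(2,2)$ the constant is optimal, and the maximisers are
exactly the $k$-tuples of the form \eqref{e:exp}.
\end{theorem}

The constant is written in \cite{BR} with
$$
\kappa=2^{-(k-1)s}|\mathbb S^{d-1}|^{k-1}\prod_{j=2}^{k-1}\mathrm B\big(2s,(j-1)s\big).
$$
The two expressions agree. Indeed, the product of beta functions
telescopes to $\Gamma(2s)^{k-1}\Gamma(s)/\big(\Gamma((k-1)s)\Gamma(ks)\big)$,
and $|\mathbb S^{d-1}|\Gamma(2s)=(4\pi)^s\Gamma(s)$ by \eqref{e:lap1}
below with $(t,x)=(1,0)$. Theorem~\ref{t:bilinear} is the case $k=2$.

\begin{proof}[Proof of Corollary~\ref{c:energy}]
This deduction is that of \cite{BR}, which uses ideas from
\cite{Carneiro,Foschi}. For $(d,k)=(5,2)$ we have $\alpha=1$, and
\eqref{e:main} gives
$$
24\pi^2\big\|e^{it\sqrt{-\Delta}}f\big\|_4^4\le\|\nabla f\|_2^4-|M|^2,
\qquad M=\frac1{(2\pi)^5}\int_{\R^5}|\widehat f(\xi)|^2|\xi|\,\xi\,d\xi.
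$$
For $f$ as in \eqref{e:exp}, pairing $\xi$ with $-\xi$ shows that $M=0$
if and only if $\Re b=0$. Write $u_+=e^{it\sqrt{-\Delta}}f_1$ and
$\overline{u_-}=e^{it\sqrt{-\Delta}}f_2$, so that
$E=2\|\nabla f_1\|_2^2+2\|\nabla f_2\|_2^2$, and set
$N_\pm=\|u_\pm\|_4^2$. The functions $u_+^2$, $u_-^2$, $u_+u_-$ have
space-time frequencies in $\{\tau\ge|\xi|\}$, $\{\tau\le-|\xi|\}$,
$\{|\tau|\le|\xi|\}$ respectively, so they are orthogonal. Hence
\begin{align*}
\|u\|_4^4=N_+^2+N_-^2+4\|u_+u_-\|_2^2&\le N_+^2+N_-^2+4N_+N_-\\
&\le\tfrac32(N_++N_-)^2\le\frac{E^2}{64\pi^2}.
\end{align*}
A nonzero $u$ gives equality precisely when $|u_+|=|u_-|$ and
$|\xi|\widehat f_j=\exp(a_j|\xi|+ib_j\cdot\xi+c_j)$ with $\Re a_j<0$ and
$b_j\in\R^5$. For such data, $|e^{it\sqrt{-\Delta}}f_j|$ has its only
global maximum at $(t,x)=(-\Im a_j,-b_j)$, and on the line $x=-b_j$ it is
an absolute constant times $e^{\Re c_j}|a_j+it|^{-4}$. So $|u_+|=|u_-|$
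means that $a_1=a_2$, $b_1=b_2$ and $\Re c_1=\Re c_2$. By the formula for
the Poisson kernel, the data $(0,(1+|\cdot|^2)^{-3})$ are of this type,
with $a_j=-1$ and $b_j=0$. Translations adjust $\Im a_j$ and $b_j$,
scalings adjust $\Re a_j$ and $\Re c_j$, and phase changes adjust
$\Im c_1$ and $\Im c_2$ independently.
\end{proof}

\section{Proof of Theorem \ref{t:main} -- the inequality and its constant}\label{s:ineq}

Let $\Omega=\R^d\setminus\{0\}$ and
$\cone=\{(\tau,\xi)\in\R^{1+d}:\tau>|\xi|\}$, and define
$$
Q(\tau,\xi)=\frac{\tau^2-|\xi|^2}2,\qquad
S(\eta)=\Big(\sum_{j=1}^k|\eta_j|,\sum_{j=1}^k\eta_j\Big),\qquad
d\mu(\eta)=\prod_{j=1}^k\frac{d\eta_j}{|\eta_j|}.
$$
Then $K^2=Q\circ S$, and $S(\eta)\in\cone$ for almost every
$\eta\in\Omega^k$.

\begin{lemma}\label{l:push}
For every Borel function $G\ge0$ on $\cone$,
$$
\int_{\Omega^k}G\circ S\,d\mu=\kappa\int_\cone G\,Q^\alpha\,d\tau\,d\xi.
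$$
\end{lemma}

\begin{proof}
Two positive measures coincide if their Laplace transforms are finite
and equal on a nonempty open set. We may therefore take
$G=e^{-t\tau-x\cdot\xi}$ with $(t,x)\in\cone$, and after a rotation
$x=(0,\dots,0,|x|)$. In the coordinates
$$
r=\tau+\xi_d>0,\qquad w=(\xi_1,\dots,\xi_{d-1})\in\R^{d-1},\qquad q=Q(\tau,\xi)\ge0,
$$
we have $d\tau\,d\xi=dr\,dw\,dq/r$ on $\cone$, and $d\xi/|\xi|=dr\,dw/r$
on the boundary $q=0$. Moreover
$$
t\tau+x\cdot\xi=Ar+\frac Br\Big(q+\frac{|w|^2}2\Big),\qquad
A=\frac{t+|x|}2,\quad B=t-|x|.
$$
The Gaussian integral in $w$ equals $(2\pi r/B)^s$, and $AB=Q(t,x)$, so
\begin{equation}\label{e:lap1}
\int_{\R^d}e^{-t|\xi|-x\cdot\xi}\,\frac{d\xi}{|\xi|}
=\int_0^\infty\Big(\frac{2\pi r}B\Big)^se^{-Ar}\,\frac{dr}r
=\frac{(2\pi)^s\Gamma(s)}{Q(t,x)^s}.
\end{equation}
On $\cone$ there is the further factor
$\int_0^\infty e^{-Bq/r}q^\alpha\,dq=\Gamma((k-1)s)(r/B)^{(k-1)s}$, so
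\begin{equation}\label{e:lap2}
\int_\cone e^{-t\tau-x\cdot\xi}\,Q^\alpha\,d\tau\,d\xi
=\frac{(2\pi)^s\Gamma((k-1)s)\Gamma(ks)}{Q(t,x)^{ks}}.
\end{equation}
Now $\int G\circ S\,d\mu$ is the $k$th power of \eqref{e:lap1}, which is
$\kappa$ times \eqref{e:lap2}.
\end{proof}

Let $H=L^2(\Omega^k,K^{2\alpha}d\mu)$, and set $g_j=|\cdot|\widehat f_j$
and $F=g_1\otimes\dots\otimes g_k$. The integral on the right of
\eqref{e:main} is $\|F\|_H^2$, and we may assume that it is finite. By
Lemma~\ref{l:push},
\begin{equation}\label{e:isometry}
\|G\circ S\|_H^2=\kappa\int_\cone|G\,Q^\alpha|^2\,d\tau\,d\xi,
\end{equation}
so the elements of $H$ of the form $G\circ S$ make up a closed subspace
$V$. Let $G\circ S$ be the orthogonal projection of $F$ onto $V$.

For $\varepsilon>0$ and $(t,x)\in\R^{1+d}$, the function
$h(\tau,\xi)=e^{i(t\tau+x\cdot\xi)-\varepsilon\tau}$ lies in
$L^2(\cone)$. Thus $(Q^{-\alpha}\,\overline h)\circ S$ belongs to $V$,
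and has the same inner product with $F$ as with $G\circ S$. That is,
$\int F\,(h\circ S)\,d\mu=\int(Gh)\circ S\,d\mu$, both integrals
converging absolutely. The first integral factorises and the second is
given by Lemma~\ref{l:push}:
\begin{equation}\label{e:product}
(2\pi)^{kd}\prod_{j=1}^ke^{(it-\varepsilon)\sqrt{-\Delta}}f_j(x)
=\kappa\int_\cone G\,Q^\alpha\,e^{i(t\tau+x\cdot\xi)-\varepsilon\tau}\,d\tau\,d\xi.
\end{equation}
Let $\varepsilon\to0$. Each factor on the left converges in
$L^2_{\rm loc}(\R^{1+d})$, hence almost everywhere along a sequence, and
the right-hand side converges in $L^2(\R^{1+d})$. Plancherel's theorem
and \eqref{e:isometry} give
$$
\Big\|\prod_{j=1}^ke^{it\sqrt{-\Delta}}f_j\Big\|_2^2
=(2\pi)^{d+1-2kd}\kappa\,\|G\circ S\|_H^2\le\W(d,k)\|F\|_H^2.
$$
This is \eqref{e:main}, and \emph{equality holds if and only if $F\in V$}.

For later use we note that, by the Cauchy--Schwarz inequality and
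\eqref{e:isometry},
\begin{equation}\label{e:L1}
\int_{\Omega^k}|\Phi(\eta)|\,e^{-\sum_j|\eta_j|}\,d\mu(\eta)
\le\kappa^{1/2}\|e^{-\tau}\|_{L^2(\cone)}\|\Phi\|_H
\qquad(\Phi\in H).
\end{equation}

\begin{remark}
If the $\widehat f_j$ are merely measurable and $0<\|F\|_H<\infty$, then
necessarily $\widehat f_j\in L^1+L^2$. Take $j=1$. By \eqref{e:L1},
$\widehat f_1$ is integrable on the unit ball. By Fubini's theorem,
$\int|\widehat f_1(\eta_1)|^2|\eta_1|K^{2\alpha}d\eta_1$ is finite for two
choices of $(\eta_2,\dots,\eta_k)$ in which the directions of $\eta_2$
differ. For each choice
$|\eta_1||\eta_2|-\eta_1\cdot\eta_2\le K^2\lesssim1+|\eta_1|$, so the two
weights $K^{2\alpha}$ have sum $\gtrsim|\eta_1|^\alpha$ on $|\eta_1|\ge1$,
whatever the sign of $\alpha$. As $\alpha>-1$, $\widehat f_1$ is square
integrable outside the unit ball.
\end{remark}

\section{Proof of Theorem \ref{t:main} -- the cases of equality}\label{s:max}

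We must find the nonzero $F=g_1\otimes\dots\otimes g_k$ which lie in $V$.
Write $v(\xi)=\xi/|\xi|$, and for $m\ne n$ consider the smooth vector
fields on $\Omega\times\Omega$ given by
$$
X_{mn}=\big(v_m(\xi)-v_m(\zeta)\big)\big(\partial_{\xi_n}-\partial_{\zeta_n}\big)
-\big(v_n(\xi)-v_n(\zeta)\big)\big(\partial_{\xi_m}-\partial_{\zeta_m}\big).
$$
Since $\nabla|\xi|=v(\xi)$, they annihilate both $\xi+\zeta$ and
$|\xi|+|\zeta|$.

\begin{lemma}\label{l:rigid}
Let $g\in L^1_{\rm loc}(\Omega)$ be nonzero, and suppose that
$X_{mn}(g\otimes g)=0$ in the sense of distributions for all $m\ne n$.
Then $g(\xi)=\exp(a|\xi|+b\cdot\xi+c)$ almost everywhere, for some
$a,c\in\C$ and $b\in\C^d$.
\end{lemma}

\begin{proof}
The functions $g,v_1g,\dots,v_dg$ are linearly independent. Otherwise $v$
would map the set $\{g\ne0\}$, of positive measure, into a real affine
hyperplane, and a hyperplane meets $\mathbb S^{d-1}$ in a null set. Hence
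there are $\phi_1,\dots,\phi_d\in C_c^\infty(\Omega)$ such that, for the
bilinear pairing of distributions with test functions,
\begin{equation}\label{e:dual}
\langle g,\phi_m\rangle=0,\qquad\langle v_ng,\phi_m\rangle=\delta_{mn}
\qquad(1\le m,n\le d).
\end{equation}
Put $a_{mn}=\langle\partial_ng,\phi_m\rangle$. For $m\neq n$, the
hypothesis reads
\begin{multline*}
\big(v_m(\xi)-v_m(\zeta)\big)\big(\partial_ng(\xi)\,g(\zeta)-g(\xi)\,\partial_ng(\zeta)\big)\\
=\big(v_n(\xi)-v_n(\zeta)\big)\big(\partial_mg(\xi)\,g(\zeta)-g(\xi)\,\partial_mg(\zeta)\big).
\end{multline*}
Test this in the variable $\zeta$ against $\phi_m$. By \eqref{e:dual},
only one of the four terms containing a derivative of $g(\xi)$ survives,
and we obtain
\begin{equation}\label{e:ode}
\partial_ng=(a_{mm}v_n-a_{mn}v_m+b_{mn})\,g,\qquad
b_{mn}=\langle v_m\partial_ng-v_n\partial_mg,\phi_m\rangle.
\end{equation}
Testing \eqref{e:ode} against $\phi_m$ gives $a_{mn}=-a_{mn}$, so
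$a_{mn}=0$. Testing it against $\phi_n$ gives $a_{nn}=a_{mm}$; call this
common value $a$. As $d\ge2$, every $n$ admits some $m\ne n$, and so
$\nabla g=(av+b)g$ for some $b\in\C^d$. Equivalently,
$\nabla(e^{-a|\xi|-b\cdot\xi}g)=0$ on the connected set $\Omega$.
\end{proof}

Suppose now that $0\ne F\in V$. Elements of $V$ are symmetric in
$\eta_1,\dots,\eta_k$, so $g_1\otimes g_j=g_j\otimes g_1$, and each $g_j$
is a nonzero multiple of $g=g_1$. By \eqref{e:isometry}, $F$ is a limit in
$H$ of functions $G\circ S$ with $G\in C_c^\infty(\cone)$, and by
\eqref{e:L1} the convergence also takes place in $L^1_{\rm loc}(\Omega^k)$.
These functions are smooth, and are annihilated by $X_{mn}$ acting in
$(\xi,\zeta)=(\eta_1,\eta_2)$. Hence $X_{mn}F=0$ in the sense of
distributions. As $F$ is a nonzero multiple of $g\otimes\dots\otimes g$,
this means that $X_{mn}(g\otimes g)=0$. Lemma~\ref{l:rigid} now gives
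$g_j=\exp(a|\xi|+b\cdot\xi+c_j)$ for every $j$.

Conversely, for any $g_j$ of this form, $F$ is a nonzero multiple of
$e^{a\tau+b\cdot\xi}\circ S$. By \eqref{e:isometry}, it belongs to $V$ if
and only if
\begin{equation}\label{e:finite}
\int_\cone\exp\big(2\tau\Re a+2\xi\cdot\Re b\big)\,Q^{2\alpha}\,d\tau\,d\xi<\infty.
\end{equation}
Let $(d,k)\ne(2,2)$, so that $\alpha\ge0$. If $|\Re b|<-\Re a$, the
integrand decays exponentially and \eqref{e:finite} holds. If not, there
is a unit vector $\theta$ with $\Re a+\theta\cdot\Re b\ge0$. Translation
by $(1,\theta)$ then maps $\cone$ into itself and does not decrease the
positive integrand, so \eqref{e:finite} fails. The maximisers are
therefore exactly those in \eqref{e:exp}. In particular they exist, so
$\W(d,k)$ is optimal, and Theorem~\ref{t:main} is proved. \qed

\begin{remark}
When $(d,k)=(2,2)$, the weight $Q^{2\alpha}=Q^{-1}$ is not integrable near
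the boundary of $\cone$. Thus \eqref{e:finite} never holds, and
\eqref{e:main} has no maximisers in that case. We also note that the proof
of Lemma~\ref{l:rigid} is unchanged if $|\xi|$, $v$ and $\Omega$ are
replaced by $|\xi|^2$, $2\xi$ and $\R^d$. It then produces the Gaussians
which maximise Carneiro's inequality \cite{Carneiro} for the
Schr\"odinger equation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJO} N. Bez, C. Jeavons and T. Ozawa, \textit{Some sharp bilinear
space-time estimates for the wave equation}, arXiv:1506.04504.

\bibitem{BR} N. Bez and K.M. Rogers, \textit{A sharp Strichartz estimate for
the wave equation with data in the energy space}, J. Eur. Math. Soc.
\textbf{15} (2013), 805--823; arXiv:1101.1447.

\bibitem{BD} M. Breden and L. Desvillettes, \textit{Rigorous study of the
equilibria of collision kernels appearing in the theory of weak turbulence},
arXiv:1811.01764.

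\bibitem{Carneiro} E. Carneiro, \textit{A sharp inequality for the Strichartz
norm}, Int. Math. Res. Not. (2009), 3127--3145.

\bibitem{ch} M. Charalambides, \textit{On restricting Cauchy--Pexider
equations to submanifolds}, arXiv:1203.5370.

\bibitem{de} L. Desvillettes, \textit{Entropy dissipation estimates for the
Landau equation in the Coulomb case and applications}, arXiv:1408.6025.

\bibitem{Foschi} D. Foschi, \textit{Maximizers for the Strichartz inequality},
J. Eur. Math. Soc. \textbf{9} (2007), 739--774.

\bibitem{FO} D. Foschi and D. Oliveira e Silva, \textit{Some recent progress on
sharp Fourier restriction theory}, arXiv:1701.06895.

\bibitem{HZ} D. Hundertmark and V. Zharnitsky, \textit{On sharp Strichartz
inequalities in low dimensions}, Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem{NOT} G. Negro, D. Oliveira e Silva and C. Thiele, \textit{When does
$e^{-|\tau|}$ maximize Fourier extension for a conic section?},
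arXiv:2209.03916.

\bibitem{riesz} M. Riesz, \textit{L'int\'egrale de Riemann--Liouville et le
probl\`eme de Cauchy}, Acta Math. \textbf{81} (1949), 1--223.

\bibitem{spohn} H. Spohn, \textit{Collisional invariants for the phonon
Boltzmann equation}, arXiv:math-ph/0605069.

\bibitem{st} R.S. Strichartz, \textit{Restrictions of Fourier transforms to
quadratic surfaces and decay of solutions of wave equations}, Duke Math. J.
\textbf{44} (1977), 705--714.

\end{thebibliography}
\end{document}
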